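\documentclass[12pt]{article}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}
\def\R{{\mathbf{R}}}
\def\C{{\mathbf{C}}}
\def\Z{{\mathbf{Z}}}
\def\Ima{\operatorname{Im}}
\def\Rea{\operatorname{Re}}
\def\dist{\operatorname{dist}}
\def\eps{\varepsilon}
\begin{document}
\title{Distribution of zeros and sign changes\\ of coefficients of real
polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the possible asymptotic numbers of sign changes in the
coefficients of real polynomials with a given limit distribution of
complex zeros, provided that this distribution has no one-dimensional
part off the real axis. The result is an asymptotically exact form of the
rules of Descartes and Budan--Fourier.
\smallskip

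MSC Primary: 30C15, 26C10, secondary: 31A05, 30B10.
\smallskip

Keywords: real polynomial, rule of signs, empirical measure, potential,
minimax, virtual root.
\end{abstract}

\section{Introduction and results}

What does the distribution of the complex zeros of a real polynomial say
about the signs of its coefficients? Bergweiler and Eremenko \cite{BE},
answering a question of Ghosh and Zeitouni, found the distributions that
are compatible with the absence of sign changes. We treat an arbitrary
number of sign changes, and show that, as a rule, the distribution of
zeros determines this number asymptotically.

For a real polynomial $P$ of degree $n$ and $x\in\R$, let $V(P,x)$ be the
number of sign changes in the sequence $P(x),P'(x),\ldots,P^{(n)}(x)$,
zero terms being omitted. Then $V(P)=V(P,0)$ is the number of sign
changes of the coefficients. By the rule of Budan and Fourier, which
contains that of Descartes, $V(P,x)$ is a non-increasing function of $x$,
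and at each real zero of $P$ it drops by at least the multiplicity. If
all zeros are real, $V(P,x)$ is the number of zeros greater than $x$.
Non-real zeros cause additional jumps, and the rule does not say where
they occur. The $n$ points of jump, counted with multiplicity, are known
as the virtual roots of $P$ \cite{GLM,CLLR}.

Let $\mu[P]$ be the empirical measure of $P$, that is, the counting
measure of its zeros divided by the degree. Throughout, $P_n$ is a
sequence of real polynomials whose degrees $n$ tend to infinity, not
necessarily through all integers, and $\mu$ is a probability measure in
$\C$, symmetric in the real axis. Its potential is
\begin{equation}\label{pot}
u(z)=\int\left(\log|z-\zeta|-\log^+|\zeta|\right)d\mu(\zeta).
\end{equation}
For such measures the result of \cite{BE} reads as follows.

\begin{known}\label{thA}
The measure $\mu$ is a weak limit of empirical measures of polynomials
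with positive coefficients if and only if
\begin{equation}\label{be}
u(z)\leq u(|z|),\quad z\in\C.
\end{equation}
\end{known}

Our results are stated in terms of the minimax
\begin{equation}\label{phi}
\phi(t,x)=\inf_\gamma\,\max_{z\in\gamma}\left(u(z)-t\log|z-x|\right),
\quad 0<t<1,\quad x\in\R,
\end{equation}
where $\gamma$ runs over the closed curves in $\C\setminus\{x\}$ with
non-zero index about $x$. We shall see that $\phi$ is locally Lipschitz
on the open set $W=\{(t,x)\colon\mu(\{x\})<t<1\}$. Where $\phi$ is
differentiable, we define $r>0$ and $\theta=\theta(t,x)\in[0,\pi]$ by
\begin{equation}\label{theta}
\frac{\partial\phi}{\partial t}=-\log r,\qquad
\frac{\partial\phi}{\partial x}=\frac{t\cos\theta}{r};
\end{equation}
the existence of $\theta$ will also be proved. To see what this means,
think of the graph of $u(z)-t\log|z-x|$ as a landscape with mountains at
$x$ and at $\infty$. If the best road between the two mountains goes over
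a single pair of conjugate passes, then these passes are
$x+re^{\pm i\theta}$.

Call $x$ \emph{regular} if $\mu(\{x\})=0$ and $\phi$ is differentiable at
$(t,x)$ for almost all $t\in(0,1)$. By Rademacher's theorem almost every
$x$ is regular. For regular $x$ we put
\[
\lambda(x)=\frac1\pi\int_0^1\theta(t,x)\,dt .
\]
Finally, let $D(z,\rho)$ be the closed disc with center $z$ and radius
$\rho$. We say that $\mu$ has \emph{no one-dimensional part off the real
axis} if
\begin{equation}\label{dim}
\mu\left(\left\{z\in\C\setminus\R\colon
\lim_{\rho\to0}\frac{\log\mu(D(z,\rho))}{\log\rho}=1\right\}\right)=0.
\end{equation}
For instance, this holds for every sum of a measure with a density with
respect to area, a discrete measure, and an arbitrary measure on $\R$.

\begin{theorem}\label{th1}
Suppose that $\mu[P_n]\to\mu$ weakly, where $\mu$ satisfies \eqref{dim}.
Then
\[
\lim_{n\to\infty}\frac{V(P_n,x)}{n}=\lambda(x)
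\]
for every regular $x$. More precisely, if $0\leq t_1<t_2\leq1$, then the
number of sign changes in the sequence $P_n^{(k)}(x)$,
$t_1n\leq k\leq t_2n$, is
\[
\frac n\pi\int_{t_1}^{t_2}\theta(t,x)\,dt+o(n).
\]
\end{theorem}

Thus the virtual roots have a limit distribution $-d\lambda$, which
depends only on $\mu$. Nothing is assumed about the spacing of the zeros
or the rate of convergence. The next theorem covers the coefficients
themselves, whether or not $0$ is regular.

\begin{theorem}\label{th2}
For every $\mu$, the function $\lambda$ is non-increasing and continuous
on the set of regular points. If $\mu$ satisfies \eqref{dim}, then the
condition
\begin{equation}\label{range}
\lambda(0+)\leq\ell\leq\lambda(0-)
\end{equation}
is necessary and sufficient for the existence of real polynomials $P_n$
with $\mu[P_n]\to\mu$ and $V(P_n)/n\to\ell$.

Without \eqref{dim} the condition is still sufficient, and it is
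necessary for high powers: if $Q_j$ are real polynomials with
$\mu[Q_j]\to\mu$, and $m_j\to\infty$ fast enough, then every limit point
$\ell$ of $V(Q_j^{m_j})/\deg Q_j^{m_j}$ satisfies \eqref{range}.
\end{theorem}

We show in Section~4 that $\lambda(0+)=0$ is equivalent to \eqref{be}. So
Theorem~\ref{thA} corresponds to the case $\ell=0$, where it gives the
additional information that the $o(n)$ sign changes can be avoided
altogether.

Condition \eqref{be} says that the maximum $B(r)=\max_{|z|=r}u(z)$ is
attained on the positive ray. If it is attained on another curve, the
sign changes count the zeros between this curve and its mirror image.

\begin{theorem}\label{th3}
Suppose that $\mu(\{0\})=0$ and that, for each $r>0$, the maximum $B(r)$
is attained only at the points $re^{\pm i\vartheta(r)}$, where
$0\leq\vartheta(r)\leq\pi$. Then $0$ is regular and
\begin{equation}\label{maxmod}
\lambda(0)=\frac1\pi\int_0^\infty\vartheta(r)\,d\left(rB'(r)\right).
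\end{equation}
If, in addition, $\mu$ has compact support and a bounded density, and
$\vartheta$ is locally of bounded variation, then $\mu[P_n]\to\mu$
implies
\begin{equation}\label{desc}
\lim_{n\to\infty}\frac{V(P_n)}n=
\mu\left(\{z\colon|\arg z|<\vartheta(|z|)\}\right).
\end{equation}
\end{theorem}

For example, let the zeros be asymptotically uniformly distributed in the
ellipse centered at $0$ with horizontal semi-axis $1+\tau$ and vertical
semi-axis $1-\tau$, where $0<\tau<1$. Then the virtual roots obey the
semicircle law:
\begin{equation}\label{semi}
\lim_{n\to\infty}\frac{V(P_n,x)}{n}=
\frac2\pi\int_{x/(2\tau)}^1\sqrt{1-s^2}\,ds,\quad |x|\leq2\tau .
\end{equation}

Condition \eqref{dim} cannot be omitted in Theorem~\ref{th1}, or in the
necessity part of Theorem~\ref{th2}. To see this, take
\[
P_n(z)=(z-1)^l(z^{2l}+1),\quad n=3l.
\]
Here $u(z)=\frac13\log|z-1|+\frac23\log^+|z|$, so $\vartheta\equiv\pi$
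and $\lambda(0\pm)=\lambda(0)=1$. But a third of the coefficients vanish,
and $V(P_n)/n\to2/3$. For measures that violate \eqref{dim} we do not
determine which values outside \eqref{range} can occur.

Obrechkoff \cite{O} extended Descartes' inequality to the zeros in a
sector; see \cite{EF} for sharp sector estimates in the case of positive
coefficients. The polynomials whose high powers have no sign changes were
characterized by De Angelis \cite{A} and by Michelen and Sahasrabudhe
\cite{MS}. Our theorems apply to the powers of every non-constant real
polynomial. The relation between the zeros and the \emph{moduli} of the
coefficients has been studied for real zeros \cite{JKM} and for radial
distributions \cite{HP}, and saddle points were used in \cite{BHS} for
high derivatives of the powers of a fixed polynomial. We know of no
earlier asymptotic formula for the number of sign changes in terms of a
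general distribution of complex zeros.

The proof draws on two sources. The first is the study by Eremenko and
Sodin of subharmonic functions whose maximum is attained at least twice
\cite{ES,EFS}. We need a variant of their results, and prove it by a
blow-up argument of the kind used for harmonic measure by Kenig, Preiss
and Toro \cite{KPT}. The second is the proof of Fabry's theorem by
interpolation of the coefficients, as presented in \cite{E}.

\section{Proof of Theorem 1}

The standard results that we use are collected in the Appendix. We
multiply $P_n$ by a positive constant so that $n^{-1}\log|P_n|$ is the
potential \eqref{pot} of $\mu[P_n]$. If $\mu[P_n]\to\mu$, as we assume in
this section, then $n^{-1}\log|P_n|\to u$ in $L^1_{\rm loc}$. Put
$a_{n,k}(x)=P_n^{(k)}(x)/k!$.

The proof has five steps. In Steps 1--3 we show that some coefficients
with $k\sim tn$ have the size $e^{n\phi(t,x)+o(n)}$. Only this part needs
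\eqref{dim}. In Step~4 we show that near such a coefficient the sequence
$a_{n,k}(x)r^k$ contains only the frequencies $\pm\theta$, and in Step~5
we count its sign changes.
\vspace{.1in}

\noindent
1. We begin with the properties of the minimax.

\begin{lemma}\label{l1}
The function $\phi$ is finite and locally Lipschitz on $W$. For $(t,x)$
near a point $(t_0,x_0)\in W$, all curves for which the maximum in
\eqref{phi} is at most $\phi(t,x)+1$ lie in a fixed annulus
$A=\{z\colon\rho_1\leq|z-x_0|\leq\rho_2\}$, $\rho_1>0$. If probability
measures $\mu_j$ tend to $\mu$, then the corresponding functions $\phi_j$
tend to $\phi$ at each point of $W$.
\end{lemma}

\begin{proof}
Let $I(R)$ be the mean of $u$ over the circle $|z-x|=R$. We claim that
\begin{equation}\label{cap}
\max_{z\in\gamma}\left(u(z)-t\log|z-x|\right)\geq I(R)-t\log R-\log5
\end{equation}
if $R$ is the maximum or the minimum of $|z-x|$ on $\gamma$. We may take
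$x=0$. If $R$ is the maximum, then $\gamma$ has diameter at least $R$,
and hence capacity at least $R/4$. So its equilibrium measure $\omega$
satisfies
\[
\int\log|z-\zeta|\,d\omega(z)\geq\log\max\{R/4,|\zeta|-R\}
\geq\log\max\{R,|\zeta|\}-\log5 .
\]
Thus $\int u\,d\omega\geq I(R)-\log5$, which gives \eqref{cap}. If $R$ is
the minimum, we apply the same argument, with $1-t$ in place of $t$, to
$u(1/z)+\log|z|$, which is the potential of a measure of mass at most
$1$.

The right side of \eqref{cap} is convex in $\log R$, with slope
$\mu(D(x,R))-t$, and for fixed $R$ it is continuous in $(t,x,\mu)$. Hence
it is bounded below and tends to $+\infty$ as $R\to0$ and as
$R\to\infty$, uniformly for $(t,x)$ near $(t_0,x_0)$ and for measures
near $\mu$. Taking a circle for $\gamma$ gives a uniform upper bound for
the minimax. This proves the finiteness and the existence of $A$, and $A$
also serves for $\mu_j$ with large $j$. As $t\log|z-x|$ is Lipschitz in
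$(t,x)$ near $(t_0,x_0)$, uniformly for $z\in A$, so is $\phi$.

For the last assertion fix $(t,x)\in W$, let $U=u-t\log|z-x|$, and define
$U_j$ in the same way from $\mu_j$. Theorem~\ref{thB} gives
$\limsup\phi_j(t,x)\leq\phi(t,x)$. Let $c>\liminf\phi_j(t,x)$. Along a
subsequence there are admissible curves $\gamma_j\subset A$ on which
$U_j\leq c$, and which converge in the Hausdorff metric to a set $K$.
By Theorem~\ref{thC}, $U_j(z)\leq c+C\dist(z,\gamma_j)^{1/2}$ within a
fixed distance from $\gamma_j$. Therefore
$U(z)\leq c+C\dist(z,K)^{1/2}$ near $K$, first almost everywhere and then
everywhere. So $U\leq c+o(1)$ on $\gamma_j$, and $\phi(t,x)\leq c$.
\end{proof}

As $u$ is upper semicontinuous, it suffices to take polygons in
\eqref{phi}. Cauchy's formula and Theorem~\ref{thB} then give
\[
\limsup_{n\to\infty}\frac1n\log|a_{n,k_n}(x)|\leq\phi(t,x)
\quad\text{if }k_n/n\to t.
\]
We say that the sequence $P_n$ is \emph{full} at $(t,x)\in W$ if there
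are integers $k_n$ with
\begin{equation}\label{full}
\frac{k_n}n\to t,\qquad\frac1n\log|a_{n,k_n}(x)|\to\phi(t,x).
\end{equation}
If $\mu(\{x\})=0$ and this holds for all rational $t\in(0,1)$, then it
holds for all $t\in(0,1)$, by the continuity of $\phi$. In this case we
call the sequence \emph{full at $x$}.
\vspace{.1in}

\noindent
2. The minimum of two subharmonic functions is usually not subharmonic.
The following lemma describes a situation in which it is. By the Riesz
charge of a function we mean its distributional Laplacian divided by
$2\pi$.

\begin{lemma}\label{l2}
Let $u_0,u_1,u_2\not\equiv-\infty$ be subharmonic in $\C\setminus\{0\}$,
with $u_j(\overline z)=u_j(z)$. Suppose that at each point at least two
of them are equal to $M=\max\{u_0,u_1,u_2\}$. If the Riesz measure
$\mu_0$ of $u_0$ satisfies \eqref{dim}, then the Riesz charge of
$H=\min\{u_1,u_2\}$ is non-negative.
\end{lemma}

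\begin{proof}
We have $H=u_1+u_2-M$ almost everywhere. Let $\nu$ be the negative part
of the Riesz charge of $H$. We shall prove that $\nu$-almost every point
$z_0$ satisfies
\begin{equation}\label{goal}
\frac{d\mu_0}{d\nu}(z_0)\geq1,\qquad
\lim_{\rho\to0}\frac{\log\mu_0(D(z_0,\rho))}{\log\rho}=1,
\qquad z_0\notin\R .
\end{equation}
The first property gives $\nu\leq\mu_0$, and then the other two and
\eqref{dim} give $\nu=0$.

Write $D_\rho=D(z_0,\rho)$. By the differentiation theorem for measures,
$\nu$-almost every $z_0$ has the following properties. First,
$\liminf_{\rho\to0}\nu(D_\rho)/\rho^2>0$. Second, if $\eta$ is the Riesz
measure of one of $u_0,u_1,u_2,M$, or the restriction of $\nu$ to $\R$,
then
\begin{equation}\label{diff}
|\eta-c\nu|(D_\rho)=o(\nu(D_\rho)),\quad\rho\to0,
\quad\text{where }c=\frac{d\eta}{d\nu}(z_0)<\infty .
\end{equation}
Third, the constants $c_0,c_1,c_2,c_M\geq0$ of the four Riesz measures
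satisfy $c_1+c_2-c_M=-1$, and the constant of the restriction of $\nu$ is
$1$ if $z_0\in\R$. We fix such a point, at which the conclusion of
Theorem~\ref{thE} also holds for $\nu$, and put
\[
\Phi(\rho)=\int_0^\rho\nu(D_s)\frac{ds}s .
\]
This integral converges. Otherwise Jensen's formula would show that the
means of $H$ over $\partial D_\rho$ tend to $+\infty$ as $\rho\to0$,
while $H\leq u_1$. It follows from \eqref{diff} and Jensen's formula that
all $u_j(z_0)$ are finite.

Consider the functions $d_j=M-u_j\geq0$. At each point at most one of
them is positive. They are approximately continuous at $z_0$, and the
mean of $d_j$ over $\partial D_\rho$ is
\begin{equation}\label{means}
d_j(z_0)+(b_j+o(1))\Phi(\rho),\quad b_j=c_M-c_j .
\end{equation}
Notice that $b_1=c_2+1$ and $b_2=c_1+1$ are positive.

Let $p_*\leq p^*$ be the indices of $\Phi$ defined in Theorem~\ref{thD}.
As $\Phi(\rho)/\rho^2$ is bounded away from zero for small $\rho$, we
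have $p_*\leq2$. So, by that theorem, there are sequences $\rho_i\to0$
for which $\Phi(R\rho_i)/\Phi(\rho_i)$ is bounded for every $R>0$. Take
any sequence with this property. After passing to a subsequence, these
ratios tend to a limit $\Phi_\infty(R)$, with $\Phi_\infty(R)\geq1$ for
$R\geq1$, and the measures $E\mapsto\nu(z_0+\rho_iE)/\Phi(\rho_i)$ tend
to a measure $\nu_\infty$. If $d_j(z_0)=0$, then the functions
$d_j(z_0+\rho_iz)/\Phi(\rho_i)$ are bounded in $L^1_{\rm loc}(\C)$ by
\eqref{means}, and their Riesz charges are locally bounded by
\eqref{diff}. So we may assume that they converge in $L^1_{\rm loc}$ to
a function $w_j\geq0$. Its Riesz charge is $b_j\nu_\infty$, and its mean
over $|z|=R$ is $b_j\Phi_\infty(R)$ for almost all $R$.

At least one of $d_1,d_2$ vanishes at $z_0$, say $d_1$, and then
$w_1\neq0$. If another $d_j$ were positive at $z_0$, it would be positive
on a set of density $1$ at $z_0$. On this set $d_1=0$, which would give
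$w_1=0$. Hence all three $d_j$ vanish at $z_0$, and all three $w_j$ are
defined. Their pairwise products vanish almost everywhere. The function
$h=w_1/b_1-w_2/b_2$ has Riesz charge zero, so it is harmonic in $\C$, and
\[
w_1=b_1h^+,\quad w_2=b_2h^-,\quad\nu_\infty=\frac1{2\pi}\Delta h^+,\quad
\frac1{2\pi}\int_0^{2\pi}|h(Re^{is})|\,ds=2\Phi_\infty(R).
\]
In particular $h$ takes both signs, and $h\neq0$ almost everywhere. Thus
$w_0=0$, so $b_0=0$ and $c_0=c_M\geq1$. This is the first assertion of
\eqref{goal}.

Now let $p\in[p_*,p^*]$ be finite, and choose $\rho_i$ as in
Theorem~\ref{thD}. Then $\Phi_\infty(R)\leq R^p$ for all $R>0$. The
Fourier expansion of $h$ shows that $p$ is a positive integer and that
$h$ is a homogeneous polynomial of degree $p$. Since every finite point
of $[p_*,p^*]$ is an integer, $p_*=p^*=p$. By the definition of the
indices, \emph{every} sequence $\rho_i\to0$ can now be used above, and
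$\Phi_\infty(R)\leq C\max\{R^{p-1/2},R^{p+1/2}\}$. So $h$ is always
homogeneous of degree $p$, and the support of $\nu_\infty$ is a union of
$p$ lines through $0$.

Every tangent measure of $\nu$ at $z_0$ is a multiple of one of these
measures $\nu_\infty$. If $p\geq2$, a non-trivial translate of a union of
$p$ lines through $0$ is not such a union. So Theorem~\ref{thE} gives
$p=1$, and therefore $\log\Phi(\rho)/\log\rho\to1$. Every limit point of
$\nu(D_\rho)/\Phi(\rho)$ has the form $\nu_\infty(D(0,1))$, which is
finite and positive. As $\mu_0(D_\rho)\sim c_0\nu(D_\rho)$, we obtain the
second assertion of \eqref{goal}.

Finally, if $z_0$ were real, \eqref{diff} would show that $\nu_\infty$ is
supported on $\R$. Then $h$ would be a non-zero multiple of $\Ima z$.
This is impossible, since for real $z_0$ we have $h(\overline z)=h(z)$.
\end{proof}

\noindent
3. We use Lemma~\ref{l2} to exclude long blocks of small coefficients.

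\begin{lemma}\label{l3}
If $\mu$ satisfies \eqref{dim}, then $P_n$ is full at every point of $W$.
\end{lemma}

\begin{proof}
We may assume that the point is $(t,0)$. Write
\[
f(z)=e^{-n\phi(t,0)}z^{-\lfloor tn\rfloor}P_n(z)=\sum_kc_kz^k=f_1(z)+f_2(z),
\]
where $f_1$ contains the terms with $k\geq0$ and $f_2$ those with $k<0$.
Then $n^{-1}\log|f|\to u_0=u-t\log|z|-\phi(t,0)$. By the definition of
$\phi$,
\begin{equation}\label{level}
\max_\gamma u_0\geq0\quad
\text{for every closed curve $\gamma$ of non-zero index about }0.
\end{equation}

If the sequence is not full, there are $\eps>0$ and a subsequence along
which $|c_k|\leq e^{-3\eps n}$ for $|k|\leq\eps n$. By Cauchy's
inequalities, $|c_k|\leq e^{Cn}$ for all $k$. Hence there is $\rho>0$
such that, for large $n$,
\[
|f_1(z)|\leq e^{-2\eps n}\quad\text{for }|z|\leq\rho,\qquad
|f_2(z)|\leq e^{-2\eps n}\quad\text{for }|z|\geq1/\rho .
\]
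By Theorem~\ref{thB} we may assume that $n^{-1}\log|f_j|\to u_j$ in
$\C\setminus\{0\}$, $j=1,2$. Then $u_1\leq-2\eps$ near $0$, and
$u_2\leq-2\eps$ near $\infty$. Neither function is identically $-\infty$,
for the other would then equal $u_0$, contrary to \eqref{level}. Since
$f=f_1+f_2$, each of $u_0,u_1,u_2$ is at most the maximum of the other
two. Thus Lemma~\ref{l2} applies, and $\min\{u_1,u_2\}$ agrees almost
everywhere with a subharmonic function. By the Maximum Principle,
$\min\{u_1,u_2\}\leq-2\eps$ almost everywhere. By approximate continuity
this holds everywhere in $\C\setminus\{0\}$.

It follows that the closed set $E_1=\{u_1\geq-\eps\}$ and the compact set
$E_2=\{u_2\geq-\eps\}\cup\{0\}$ are disjoint. So there is a cycle in
$\C\setminus(E_1\cup E_2)$ which has index $1$ about the points of $E_2$.
One of its closed curves has non-zero index about $0$. On this curve
$u_0\leq\max\{u_1,u_2\}<-\eps$, which contradicts \eqref{level}.
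\end{proof}

\noindent
4. In this step and the next one, $\mu$ need not satisfy \eqref{dim}.
Suppose that $P_n$ is full at $(t,x)$ and that $\phi$ is differentiable
there. We may assume that $x=0$. Put $r=\exp(-\partial\phi/\partial t)$
and $\kappa=(r/t)\,\partial\phi/\partial x$. With $k_n$ as in
\eqref{full}, let
\[
f(z)=\frac{P_n(rz)}{a_{n,k_n}(0)(rz)^{k_n}}=\sum_{k\in\Z}c(k)z^k .
\]
The real sequence $c$ has the same sign changes as the coefficients of
$P_n$, shifted by $k_n$, and $c(0)=1$. Moreover,
\[
n^{-1}\log|f(z)|\to U(z)=u(rz)-t\log|rz|-\phi(t,0).
\]

Let $\delta>0$ be small, and apply the definition of $\phi$ at the point
$(t+\alpha\delta,\beta\delta r/t)$. By differentiability, the value of
$\phi$ there is
$\phi(t,0)-\alpha\delta\log r+\beta\delta\kappa+o(\delta)$. By
Lemma~\ref{l1} the nearly optimal curves lie in a fixed annulus, where
\[
(t+\alpha\delta)\log\left|rz-\frac{\beta\delta r}t\right|
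=(t+\alpha\delta)\log|rz|-\beta\delta\Rea\frac1z+O(\delta^2).
\]
So there is a closed polygon of non-zero index about $0$, lying in a
fixed annulus, on which
\begin{equation}\label{tilt}
U(z)-\alpha\delta\log|z|+\beta\delta\Rea\frac1z
\leq\beta\delta\kappa+o(\delta).
\end{equation}
This is uniform for $(\alpha,\beta)$ in a bounded set. For each $\delta$
finitely many polygons suffice, because replacing $(\alpha,\beta)$ by a
nearest point of $\delta\Z^2$ changes both sides by $O(\delta^2)$.

Fix a large integer $q$, and put
\[
N=\lfloor\delta n\rfloor,\qquad m=q^3N,\qquad\xi=\pm q^{-2}.
\]
From now on $o(N)$ denotes a quantity $E$ with
$\lim_{\delta\to0}\limsup_{n\to\infty}|E|/N=0$ for fixed $q$, uniformly
in the other variables. The constants $C_1,C_2,C_3$ do not depend on $q$,
$\delta$ or $n$.

Let $S$ be the shift, $(Sc)(k)=c(k+1)$, and let $T=1+\xi S$. Then
$T^jc(k)$ is the coefficient of $z^k$ in $f(z)(1+\xi/z)^j$. We estimate
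it by Cauchy's formula, using \eqref{tilt} with $\alpha=k/N$ and
$\beta=j\xi/N$, Theorem~\ref{thB}, and the inequality
$\log|1+w|\leq\Rea w+|w|^2/2$. The result is
\begin{equation}\label{Tj}
\log|T^jc(k)|\leq j(\xi\kappa+C_1\xi^2)+o(N),\quad
0\leq j\leq m,\quad|k|\leq7q^5N .
\end{equation}

We want to cut off the sequence $c$ without losing this estimate, and use
a discrete version of the cut-off functions of Ehrenpreis. Let $\chi$ be
the convolution of the indicator function of $\{k\colon|k|\leq3q^5N\}$
with $m$ copies of the uniform distribution on $\{0,1,\ldots,2q^2-1\}$.
Then $\chi(k)=1$ for $|k|\leq N$, and $\chi(k)=0$ for $|k|>5q^5N$.
Applying $S-1$ to one of the uniform distributions gives a sequence with
$\ell^1$ norm $q^{-2}$. Hence $|(S-1)^l\chi|\leq|\xi|^l$ for
$0\leq l\leq m$. Iterating the identity
$T(\chi c)=\chi\cdot Tc+\xi\,(S-1)\chi\cdot Sc$, we obtain
\[
T^m(\chi c)=\sum_{l=0}^m\binom ml\xi^l\,
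\left((S-1)^l\chi\right)\cdot\left(S^lT^{m-l}c\right).
\]
This sequence vanishes for $|k|>6q^5N$, and by \eqref{Tj} it is bounded
by
\[
\left(e^{\xi\kappa+C_1\xi^2}+\xi^2\right)^me^{o(N)}
\leq\exp\left(m(\xi\kappa+C_2\xi^2)+o(N)\right).
\]

Now consider the trigonometric polynomial
\[
g(\omega)=\sum_k\chi(k)c(k)e^{ik\omega}.
\]
The numbers $T^m(\chi c)(k)$ are the Fourier coefficients of
$(1+\xi e^{-i\omega})^mg(\omega)$, and
$\log|1+\xi e^{-i\omega}|=\xi\cos\omega+O(\xi^2)$. Therefore
\[
\log|g(\omega)|\leq m\xi(\kappa-\cos\omega)+C_3m\xi^2+o(N).
\]
As $g$ does not depend on the sign of $\xi$, we may choose this sign for
each $\omega$, and arrive at
\begin{equation}\label{spec}
\log|g(\omega)|\leq-qN|\cos\omega-\kappa|+C_3N/q+o(N),\quad\omega\in\R .
\end{equation}
The mean value of $g$ is $c(0)=1$. Hence $|\kappa|\leq1+C_3/q^2$ for all
large $q$, that is, $|\kappa|\leq1$. So the angle $\theta$ in
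\eqref{theta} exists, and $\kappa=\cos\theta$.
\vspace{.1in}

\noindent
5. It remains to prove the following lemma, which together with
Lemma~\ref{l3} gives Theorem~\ref{th1}.

\begin{lemma}\label{l4}
Let $\mu$ be arbitrary. If $P_n$ is full at a regular point $x$, then the
conclusions of Theorem~\ref{th1} hold at this point.
\end{lemma}

\begin{proof}
Again let $x=0$. Place the mass $1/n$ at $k/n$ whenever $a_{n,k}(0)$ and
the preceding non-zero coefficient have opposite signs. Every weak limit
of these measures has the form $\sigma(t)\,dt$ with $0\leq\sigma\leq1$.
We pass to a convergent subsequence, and have to show that
$\sigma(t)=\theta(t,0)/\pi$ almost everywhere. Let $t$ be a Lebesgue
point of $\sigma$ such that $\phi$ is differentiable at $(t,0)$, and use
the notation of Step~4. The number $v(R)$ of sign changes of the sequence
$c(k)$, $|k|\leq R$, satisfies
\begin{equation}\label{v}
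v(R)=2\sigma(t)R+o(N),\quad0\leq R\leq N .
\end{equation}

Define the entire functions
\[
G(\zeta)=\frac1{2\pi}\int_{-\pi}^\pi g(\omega)e^{-i\omega\zeta}d\omega,
\qquad
F(\zeta)=\frac1{2\pi}\int_{-\pi}^\pi g(\omega+\pi)e^{-i\omega\zeta}d\omega .
\]
They are real on the real axis. For integers $k$ with $|k|\leq N$ we have
$G(k)=c(k)$ and $F(k)=(-1)^kc(k)$; in particular $G(0)=F(0)=1$. The
numbers
\[
\eps_q=\frac{C_3}q+\max_{0\leq\omega\leq\pi}
\left(|\omega-\theta|-q|\cos\omega-\cos\theta|\right)
\]
tend to $0$ as $q\to\infty$, and for $|\zeta|\leq N$ inequality
\eqref{spec} gives
\begin{align*}
\log|G(\zeta)|&\leq\theta|\Ima\zeta|+\eps_qN+o(N),\\
\log|F(\zeta)|&\leq(\pi-\theta)|\Ima\zeta|+\eps_qN+o(N).
\end{align*}
For $R\leq N$ the function $G$ has at least $v(R)$ zeros on $[-R,R]$. By
Theorem~\ref{thF}, $F$ has at least $2\lfloor R\rfloor-v(R)$ zeros there.
We apply Jensen's formula on the circle $|\zeta|=N$, and use \eqref{v}
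for $\eta N\leq R\leq N$, where $0<\eta<1$. Dividing by $N$ and letting
first $n\to\infty$ and then $\delta\to0$, we obtain
\[
2(1-\eta)\sigma(t)\leq\frac{2\theta}\pi+\eps_q,\qquad
2(1-\eta)(1-\sigma(t))\leq\frac{2(\pi-\theta)}\pi+\eps_q .
\]
When $\eta\to0$ and $q\to\infty$, the first inequality gives
$\sigma(t)\leq\theta/\pi$, and the second gives
$\sigma(t)\geq\theta/\pi$.
\end{proof}

\section{Proof of Theorem 2}

\noindent
1. We first construct full sequences for an arbitrary $\mu$. Let
$X\subset\R$ be a countable set that contains no atom of $\mu$, and let
$Q_j$ be real polynomials with $\mu[Q_j]\to\mu$. Such polynomials exist
because $\mu$ is symmetric. We claim that \emph{the sequence $Q_j^{m_j}$
is full at every $x\in X$ if $m_j\to\infty$ fast enough}.

Enumerate the pairs $(t,x)$ with rational $t\in(0,1)$ and $x\in X$. For
fixed $j$, all powers $Q_j^m$ have the same empirical measure
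$\mu_j=\mu[Q_j]$. It is discrete, so Lemma~\ref{l3} applies to these
powers as $m\to\infty$. Thus, for all sufficiently large $m$ and for each
of the first $j$ pairs that satisfies $\mu_j(\{x\})<t$, the normalized
polynomial $Q_j^m$ of degree $n$ has a Taylor coefficient $a_{n,k}(x)$
with
\[
\left|\frac kn-t\right|<\frac1j,\qquad
\left|\frac1n\log|a_{n,k}(x)|-\phi_j(t,x)\right|<\frac1j .
\]
Since $\mu_j(\{x\})\to0$, and $\phi_j\to\phi$ by Lemma~\ref{l1}, the
claim follows.

Step~4 of Section~2 now shows that $\theta$, and hence $\lambda$, is
well defined at the regular points of every $\mu$. If $x<y$ are regular,
we take a sequence which is full at both points. Lemma~\ref{l4} and the
inequality $V(P,x)\geq V(P,y)$ give $\lambda(x)\geq\lambda(y)$.
\vspace{.1in}

\noindent
2. Choose $x_j\downarrow0$ such that all points $\pm x_j$ are regular.
We have
\[
V(P,x_j)\leq V(P)\leq V(P,-x_j).
\]
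So, if a sequence $P_n$ is full at all $\pm x_j$, Lemma~\ref{l4} shows
that the limit points of $V(P_n)/n$ satisfy \eqref{range}. In view of
Lemma~\ref{l3} and Step~1, this proves both statements about necessity.
\vspace{.1in}

\noindent
3. To prove sufficiency, we take a sequence $P_n$ with $\mu[P_n]\to\mu$
which is full at all $\pm x_j$. These properties survive sufficiently
small changes of the coefficients. So we may assume that no two of the
polynomials $P_n,P_n',\ldots,P_n^{(n)}$ have a common zero. Then the
jumps of $x\mapsto V(P_n,x)$ are at most $2$. By Lemma~\ref{l4} we can
choose an increasing sequence $n=n(j)\geq j$ such that
\begin{equation}\label{nj}
\left|\frac{V(P_n,\pm x_j)}n-\lambda(\pm x_j)\right|<\frac1j .
\end{equation}
If $\ell$ satisfies \eqref{range}, then
$\lambda(x_j)\leq\ell\leq\lambda(-x_j)$, so there is $y_j\in[-x_j,x_j]$
with $|V(P_n,y_j)/n-\ell|\leq3/j$. The polynomials $P_{n(j)}(z+y_j)$ have
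the required properties.
\vspace{.1in}

\noindent
4. It remains to prove continuity at a regular point, which we may take
to be $0$. We have $\phi(t,\pm x_j)\to\phi(t,0)$, and a translation by
$\pm x_j$ changes the normalization in \eqref{pot} by at most $x_j$.
Hence, if $n(j)$ grows fast enough, both sequences
$P_{n(j)}(z\pm x_j)$ are full at $0$. By Lemma~\ref{l4} their numbers of
sign changes, divided by the degree, tend to $\lambda(0)$. Comparison
with \eqref{nj} gives $\lambda(0\pm)=\lambda(0)$.\qed

\section{Proof of Theorem 3 and examples}

\noindent
1. \emph{Proof of \eqref{maxmod}.} The function $B$ is convex in
$\log r$, and its slope $rB'(r)$ increases from $0$ to $1$. As $B$ is
continuous and $u$ is upper semicontinuous, a limit of maximum points is
a maximum point. So $\vartheta$ is continuous, and
$\Gamma=\{re^{i\vartheta(r)}\colon r>0\}$ is a curve from $0$ to
$\infty$.

For all but countably many $t\in(0,1)$, the function $B(r)-t\log r$ has a
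unique minimum point $r(t)$. Fix such a $t$, and let $\zeta$ be the point
of $\Gamma$ with $|\zeta|=r(t)$. The function $U=u-t\log|z|$ attains its
maximum over $|z|=r(t)$ only at $\zeta$ and $\overline\zeta$, and its
minimum over $\Gamma$ only at $\zeta$. For small $s$ and $x$ put
\[
U_{s,x}(z)=u(z)-(t+s)\log|z-x|=U(z)-s\log|z|+tx\Rea\frac1z+O(s^2+x^2).
\]
Every admissible curve in the annulus $A$ of Lemma~\ref{l1} meets
$\Gamma$, so
\[
\min_{\Gamma\cap A}U_{s,x}\leq\phi(t+s,x)\leq\max_{|z|=r(t)}U_{s,x}.
\]
As $(s,x)\to0$, the points where these extrema are attained approach
$\{\zeta,\overline\zeta\}$. It follows that
\[
\phi(t+s,x)=U(\zeta)-s\log|\zeta|+tx\Rea\frac1\zeta+o(|s|+|x|).
\]
Thus $0$ is regular and $\theta(t,0)=\vartheta(r(t))$. Since $r(t)$ is
the inverse function of $rB'(r)$, we obtain \eqref{maxmod}.
\vspace{.1in}

\noindent
2. \emph{Proof of \eqref{desc}.} Now $u\in C^1(\C)$. Put
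$w(s,y)=u(e^{s+iy})$, and regard $\vartheta$ and $b=rB'(r)$ as functions
of $s=\log r$. On the curves $y=\pm\vartheta$ we have $w_y=0$ and
$w_s=b$. Green's formula, which is justified by smoothing $w$, and an
integration by parts give
\begin{align*}
\int_{s_1}^{s_2}\int_{-\vartheta}^\vartheta\Delta w\,dy\,ds
&=\left[\int_{-\vartheta}^\vartheta w_s\,dy\right]_{s_1}^{s_2}
-2\int_{s_1}^{s_2}b\,d\vartheta\\
&=\left[\int_{-\vartheta}^\vartheta(w_s-b)\,dy\right]_{s_1}^{s_2}
+2\int_{s_1}^{s_2}\vartheta\,db .
\end{align*}
The derivative $w_s$ tends to $0$ as $s\to-\infty$ and to $1$ as
$s\to+\infty$, uniformly in $y$. So the boundary terms disappear in the
limit, and the right sides of \eqref{maxmod} and \eqref{desc} are equal.
An application of Theorem~\ref{th1} completes the proof.\qed
\vspace{.1in}

\noindent
3. \emph{The ellipse.} We prove \eqref{semi}. By symmetry and
monotonicity it suffices to consider $x=2\tau c$ with $0<c<1$. The Cauchy
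transform $w=\int(z-\zeta)^{-1}d\mu(\zeta)$ of the uniform distribution
is given by the classical formulas $z=\overline w+\tau w$ inside the
ellipse and $z=1/w+\tau w$ outside, where $|w|\leq1$. It has negative
imaginary part in the upper half-plane. In the polar coordinates
$z=x+re^{i\psi}$ we have $(z-x)w=ru_r-iu_\psi$, and both formulas give
\[
u_\psi=-2\tau(\Rea w-c)\Ima w .
\]
In the upper half-plane, the equation $\Rea w=c$ defines an arc whose
ends lie on the real axis to the right of $x$. Along this arc $|w|$ first
increases from $c$ to $1$, inside the ellipse, and then decreases to $c$,
outside. On the two parts we have, respectively,
\[
ru_r=(1-\tau)|w|^2,\quad r=(1-\tau)|w|;\qquad
ru_r=1-\tau|w|^2,\quad r=\frac1{|w|}-\tau|w| ,
\]
and on both of them $\psi=-\arg w=\arccos(c/|w|)$. In particular, $r$
increases strictly along the arc. So $u$ attains its maximum over an
upper half-circle centered at $x$ only on the arc, if the half-circle
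meets it, and only at $\psi=0$ otherwise. Formula \eqref{maxmod}, with
center $x$, gives
\[
\lambda(x)=\frac1\pi\int_c^1\arccos\frac c\rho\;
\bigl((1-\tau)+\tau\bigr)\,2\rho\,d\rho .
\]
The integral is the area of the set $\{w\colon|w|<1,\ \Rea w>c\}$, and
\eqref{semi} follows from Theorem~\ref{th1}.
\vspace{.1in}

\noindent
4. \emph{The case of few sign changes.} We show that, for every $\mu$,
the equality $\lambda(0+)=0$ is equivalent to \eqref{be}.

If \eqref{be} holds and $x>0$, then the maximum of $u$ over any circle
centered at $x$ is attained at its rightmost point. Hence
$\phi(t,x)=\min_{y>x}(u(y)-t\log(y-x))$. At a point of differentiability,
the gradient of $\phi$ is that of $-t\log(y-x)$ at a minimum point $y$.
So $\theta=0$, and $\lambda(0+)=0$.

Conversely, let $\lambda(0+)=0$. By Theorem~\ref{th2} there are
polynomials $P_n=\sum a_kz^k$ with $\mu[P_n]\to\mu$ whose coefficients
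change sign only at $l=o(n)$ places $k_1,\ldots,k_l$. Put
$p(k)=n^{-l}\prod_i(k-k_i+1/2)$. The non-zero numbers $p(k)a_k$ all have
the same sign, and $|p(k)|\geq l!/(4n)^l=e^{-o(n)}$ for integers $k$.
Therefore, for $r>0$ and $\eps>0$,
\[
\sum_k|a_k|r^k\leq e^{o(n)}
\left|\left(p\left(z\frac d{dz}\right)P_n\right)(r)\right|
\leq e^{o(n)}\max_{D(r,\eps)}|P_n| .
\]
For the last inequality we apply Cauchy's estimate $l$ times, reducing
the radius by $\eps/l$ each time; for large $n$ each factor of $p$
contributes at most $2$. Letting $n\to\infty$ and then $\eps\to0$, we
obtain $B(r)\leq u(r)$, which is \eqref{be}.

\section*{Appendix: Results used in the proofs}

If probability measures converge weakly to a probability measure, then
their potentials \eqref{pot} converge in $L^1_{\rm loc}$; see the
appendix of \cite{BE}. An inequality between subharmonic functions which
holds almost everywhere holds everywhere. A subharmonic function is
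approximately continuous at each point where it is finite, by upper
semicontinuity and the mean value inequality. The next result is
contained in \cite[Theorems 3.2.12 and 3.2.13]{H}.

\begin{known}\label{thB}
A sequence of subharmonic functions in a domain which is locally
uniformly bounded above either tends to $-\infty$ locally uniformly, or
has a subsequence that converges in $L^1_{\rm loc}$ to a subharmonic
function. If subharmonic functions $v_j$ tend to a subharmonic function
$v$ in $L^1_{\rm loc}$, then
$\limsup\sup_K(v_j-f)\leq\sup_K(v-f)$ for every compact set $K$ and every
$f\in C(K)$.
\end{known}

The following is a consequence of the Beurling--Nevanlinna theorem
\cite[Section 4.5]{R}.

\begin{known}\label{thC}
Let $v\leq C$ be subharmonic in $|z|<\rho$, where $C\geq0$. If $v\leq0$
on a curve from $0$ to the boundary, then
$v(z)\leq(4C/\pi)\sqrt{|z|/\rho}$.
\end{known}

A positive function $f$ is almost increasing if $f(s)\leq Cf(\rho)$ for
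$s<\rho$, and almost decreasing if $1/f$ is almost increasing. The next
statement is the theorem of Drasin and Shea on P\'olya peaks \cite{DS},
applied to $1/\Phi(1/\rho)$; see also \cite[Sections 2.2 and 2.5]{BGT}.

\begin{known}\label{thD}
Let $\Phi$ be positive, continuous and increasing on $(0,\rho_0]$, with
$\Phi(0+)=0$. Let $p_*$ be the supremum of those $p$ for which
$\Phi(\rho)/\rho^p$ is almost increasing, and let $p^*\leq\infty$ be the
infimum of those $p$ for which it is almost decreasing. Then for every
finite $p\in[p_*,p^*]$ there is a sequence $\rho_i\to0$ such that
\[
\limsup_{i\to\infty}\frac{\Phi(R\rho_i)}{\Phi(\rho_i)}\leq R^p
\quad\text{for all }R>0 .
\]
\end{known}

A tangent measure of $\nu$ at $z_0$ is a non-zero locally finite weak
limit of measures $E\mapsto c_i\nu(z_0+\rho_iE)$, where $c_i>0$ and
$\rho_i\to0$. The following theorem is due to Preiss; see
\cite[Theorem 14.16]{M}.

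\begin{known}\label{thE}
Let $\nu$ be a locally finite measure. Then $\nu$-almost every $z_0$ has
this property: if $\eta$ is a tangent measure of $\nu$ at $z_0$, and $w$
belongs to the support of $\eta$, then $E\mapsto\eta(w+E)$ is also a
tangent measure of $\nu$ at $z_0$.
\end{known}

The last statement is \cite[Lemma 1]{E}.

\begin{known}\label{thF}
Let $F$ be real analytic on $[0,L]$, with $F(k)=(-1)^kc_k$ for
$k=0,\ldots,L$. Then the number of zeros of $F$ on $[0,L]$, counted with
multiplicity, is at least $L$ minus the number of sign changes of
$c_0,\ldots,c_L$.
\end{known}

\end{document}
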